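\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{bm}

\begin{document}
\title{Slow-to-Fast Light Conversion at Unit Transmission via Optomagnonic Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optomagnonic coupling can switch a rotational optomechanical cavity between slow and fast light, but the delays reported for this system come with attenuation of the probe. To remove this cost, we solve the linearized photon--rotation--magnon model exactly, keeping the Stokes sideband. We show that tuning the magnon frequency and coupling converts slow light into fast light while the transmission stays exactly equal to one. The scheme uses one red-detuned control field and no gain medium, and we prove that the rotation alone cannot achieve it. We also determine how large the delay and the advance can be at any given transmission. The resulting bound holds for any number of modes, and a single magnon mode attains it in the limit of weak damping. For the device proposed by Liu and Lin, our formulas give a stable switch from $+0.49$~ms to $-1.15$~ms at unit transmission, whereas the advances of $0.24$--$0.44$~ms quoted in their work necessarily involve loss.
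\end{abstract}

\maketitle

\section{Introduction}
In optomechanically induced transparency (OMIT), a control field imprints a narrow mechanical resonance on the response of a cavity to a weak probe \cite{Agarwal,Weis}. The accompanying dispersion produces slow light (group delay $\tau_g>0$) or fast light ($\tau_g<0$) \cite{Safavi,Boyd}. Magnons make these effects adjustable by a magnetic field \cite{Kong,Zhao}. Liu and Lin recently combined a Laguerre-Gaussian (LG) rotational cavity \cite{Bhattacharya} with optomagnonic coupling \cite{Kusminskiy}, and found numerically that magnetic parameters can reverse the delay associated with the rotation \cite{LiuLin}. They did not examine how much of the probe survives. This matters because the abrupt reversals observed in optomechanical experiments occur where the probe is completely absorbed \cite{Antilaser,Wang2026}, and because a passive reciprocal network needs loss to produce a negative delay \cite{Das}.

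Gain offers a way around this obstacle, as is known from atomic media \cite{WKD}. In optomechanics it has been supplied by an active cavity \cite{Jing,Su}. Closest to the present work, Yan showed that counter-rotating terms make OMIT perfect in a passive cavity with one oscillator \cite{Yan1}. He found only slow light there, with a delay limited by the mechanical ringdown time \cite{Yan2}, and he added an active cavity to obtain fast light at the perfect window \cite{Yan3}. Numerical studies of cavities with several oscillators \cite{Lai,Sohail} or with parametric and Kerr elements \cite{Amghar1,Amghar2} offer further ways to tune the delay. To our knowledge, none of them reverses the delay at fixed transmission or determines the attainable range.

Here we do both, within the model of Ref.~\cite{LiuLin}. The counter-rotating gain identified by Yan offsets the absorption, and the magnon shifts the phase of the total response relative to that of the rotation. This gives an explicit curve in the plane of magnon frequency and coupling along which the transmission is one and the delay changes sign. We further prove that, up to a correction on the scale of the cavity lifetime and the rotational period,
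\begin{equation}
|\tau_g|\le\tau_{\max}(r)\equiv\frac{1-r^2+\rho(1+r)^2}{2\gamma r}.
\label{taumax}
\end{equation}
Here $r$ is the transmitted amplitude, $\gamma$ is the smallest amplitude damping rate of the oscillators, and $\rho<1$ is the ratio of the Stokes to the anti-Stokes scattering rate. Every delay in this range can be approached by a stable system.

Section II derives the exact delay, an inversion formula for the magnetic parameters, and the stability criterion. Section III establishes the conversion at unit transmission and the optimality of Eq.~\eqref{taumax}. Section IV concludes.

\section{Model and Methods}
\subsection{Model}
We use the system of Ref.~\cite{LiuLin}. A cavity mode $a$ exerts a torque on a mirror with dimensionless angle $\phi$ and angular momentum $L_z$, where $[\phi,L_z]=i$. It also couples to a magnon mode $m$. In the frame of the control field,
\begin{align}
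H/\hbar={}&\Delta_a a^\dagger a+\tfrac12\omega_\phi(L_z^2+\phi^2)+\omega_m m^\dagger m\notag\\
&-g_\phi a^\dagger a\,\phi+g_m a^\dagger a\,(m+m^\dagger)\notag\\
&+i\varepsilon_c(a^\dagger-a)+i\varepsilon_p(a^\dagger e^{-i\delta t}-ae^{i\delta t}).
\label{H}
\end{align}
The detunings are $\Delta_a=\omega_a-\omega_c$ and $\delta=\omega_p-\omega_c$, and a control power $P_c$ gives $\varepsilon_c^2=2\kappa_aP_c/\hbar\omega_c$. Damping adds $-\kappa_aa$, $-\kappa_\phi L_z$ and $-\kappa_mm$ to the equations for $\dot a$, $\dot L_z$ and $\dot m$. The magnetic parameters are $\omega_m$, which is set by the bias field, and $g_m$.

\subsection{Methods}
The steady state holds $n=|a_s|^2=\varepsilon_c^2/(\kappa_a^2+\Delta^2)$ photons, where $\Delta$ is the effective detuning. Throughout, the control is red detuned and the probe lies on its upper sideband, so that $\Delta>0$ and $\delta>0$. We take $a_s$ real and write the mean fluctuations in terms of $X=\delta a+\delta a^*$, $y_\phi=\sqrt n\,g_\phi\delta\phi$ and $y_m=-\sqrt n\,g_m(\delta m+\delta m^*)$. The linearized equations become
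\begin{align}
&\delta\dot a=-(\kappa_a+i\Delta)\delta a+i\textstyle\sum_jy_j+\varepsilon_pe^{-i\delta t},\notag\\
&\ddot y_j+2\gamma_j\dot y_j+\nu_j^2y_j=f_jX,
\label{lin}
\end{align}
with
\begin{align}
\gamma_\phi&=\kappa_\phi/2,&\nu_\phi^2&=\omega_\phi^2,&f_\phi&=ng_\phi^2\omega_\phi,\notag\\
\gamma_m&=\kappa_m,&\nu_m^2&=\omega_m^2+\kappa_m^2,&f_m&=2ng_m^2\omega_m.
\label{dict}
\end{align}
The derivation below applies to any number of modes with positive $\gamma_j$, $\nu_j^2$ and $f_j$. They act on the light only through
\begin{equation}
\chi(\delta)=\sum_j\chi_j,\qquad \chi_j=\frac{f_j}{\nu_j^2-\delta^2-2i\gamma_j\delta},
\label{chi}
\end{equation}
where $\mathrm{Im}\,\chi_j>0$. The same function gives the static shift, $\Delta=\Delta_a-\chi(0)$.

Set $\alpha=\kappa_a+i(\Delta-\delta)$ and $\beta=\kappa_a-i(\Delta+\delta)$. The ansatz $\delta a=A^-e^{-i\delta t}+A^+e^{i\delta t}$ gives
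\begin{equation}
\begin{pmatrix}\alpha-i\chi&-i\chi\\ i\chi&\beta+i\chi\end{pmatrix}
\begin{pmatrix}A^-\\ A^{+*}\end{pmatrix}=\begin{pmatrix}\varepsilon_p\\0\end{pmatrix}.
\label{sys}
\end{equation}
The determinant is $D=\alpha\beta-2\Delta\chi$. It never vanishes, because $\mathrm{Im}\,D=-2\kappa_a\delta-2\Delta\,\mathrm{Im}\,\chi<0$. The transmission coefficient $t_p=1-2\kappa_aA^-/\varepsilon_p$ and the Stokes amplitude $s=-2\kappa_aA^{+*}/\varepsilon_p$ are
\begin{equation}
t_p=1-\frac{2\kappa_a(\beta+i\chi)}{D},\qquad s=\frac{2i\kappa_a\chi}{D}.
\label{tp}
\end{equation}
This solution differs from the expression printed in Ref.~\cite{LiuLin} in some signs and by a factor of two in the magnon term. We use Eq.~\eqref{tp} throughout.

The empty cavity has $t_0=-\alpha^*/\alpha$, and Eq.~\eqref{tp} gives $t_p-t_0=-\beta s/\alpha$. We define $\zeta=t_p/t_0$, $r=|t_p|=|\zeta|$, and
\begin{equation}
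\rho=\frac{|\alpha|^2}{|\beta|^2},\quad d=\frac{|\beta|^2}{\kappa_a},\quad
u_*=\frac{2\Delta(\kappa_a^2+\Delta^2-\delta^2)}{\kappa_a|\alpha|^2}.
\end{equation}
Since $|\beta|^2-|\alpha|^2=4\Delta\delta$, we have $\rho<1$. With $\alpha\beta=\kappa_a^2+\Delta^2-\delta^2-2i\kappa_a\delta$, Eq.~\eqref{tp} takes the form
\begin{equation}
\zeta=1+\frac{2i}{w},\qquad w=\rho\Big(\frac d\chi-u_*\Big)-i(1-\rho).
\label{normal}
\end{equation}
It follows that $|s|^2=\rho|\zeta-1|^2=4\rho/|w|^2$ and $r^2-1=4(1+\mathrm{Im}\,w)/|w|^2$. Combining the two gives the photon balance
\begin{equation}
\mathcal A\equiv1-r^2+|s|^2=|s|^2\,\frac{d\,\mathrm{Im}\,\chi}{|\chi|^2}>0.
\label{balance}
\end{equation}
The quantity $\mathcal A$ is the number of quanta given to the oscillator baths per incident probe photon. It can be positive even at $r=1$, because each emitted Stokes photon is accompanied by one such quantum.

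The group delay is $\tau_g=\mathrm{Im}(t_p'/t_p)$, where a prime denotes the derivative with respect to $\delta$. Differentiating Eq.~\eqref{tp} gives
\begin{equation}
t_p'=-\frac{i}{2\kappa_a}\big[(1-t_p)^2-s^2\big]-\frac{2i\kappa_a\beta^2}{D^2}\chi'.
\end{equation}
Using $\beta s=-\alpha t_0(\zeta-1)$ and $\alpha^2t_0=-|\alpha|^2$, the last term divided by $t_p$ equals $\tfrac i2\rho d\,(2-\zeta-\zeta^{-1})\chi'/\chi^2$. We now introduce the phases and weights
\begin{gather*}
\theta_j=\arg\chi_j,\qquad\theta=\arg\chi,\\
\psi=\arg(2-\zeta-\zeta^{-1}),\qquad p_j=\mathrm{Im}\,\chi_j/\mathrm{Im}\,\chi .
\end{gather*}
The $p_j$ are positive and sum to one. Equation~\eqref{chi} gives
\begin{equation}
\chi_j'=e^{2i\theta_j}\Big(\frac1{\gamma_j}+\frac i\delta\Big)\mathrm{Im}\,\chi_j .
\end{equation}
Also $\rho|2-\zeta-\zeta^{-1}|=|s|^2/r$. With Eq.~\eqref{balance} and $\Psi_j=\psi+2\theta_j-2\theta$, we obtain for $r>0$ the exact result
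\begin{align}
\tau_g&=\frac{\mathcal A}{2r}\sum_j\frac{p_j\cos\Psi_j}{\gamma_j}+\tau_b,\label{tau}\\
\tau_b&=-\frac{\mathcal A}{2r\delta}\sum_jp_j\sin\Psi_j-\mathrm{Re}\,\frac{(1-t_p)^2-s^2}{2\kappa_at_p}.\label{taub}
\end{align}
The phase $\psi$ vanishes whenever $r=1$ or $\zeta$ is real and negative.

Because $|\zeta-1|\le1+r$,
\begin{equation}
\mathcal A\le\mathcal A_r\equiv1-r^2+\rho(1+r)^2,
\label{Ar}
\end{equation}
with equality at $\zeta=-r$. Positivity of $\mathcal A$ therefore requires $r<r_{\max}=(1+\rho)/(1-\rho)$. The background term obeys
\begin{equation}
|\tau_b|\le\frac{\mathcal A_r}{2r\delta}+\frac{(1+\rho)(1+r)^2}{2\kappa_ar}.
\label{bg}
\end{equation}
This estimate contains no oscillator damping rate. For $r\ge1$ it is at most $2\rho/\delta+2/[(1-\rho)\kappa_a]$.

\subsection{Optomagnonic Coupling}
The two magnetic parameters set the complex number $\chi_m$. Let
\begin{equation}
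u_j=\cot\theta_j=\frac{\nu_j^2-\delta^2}{2\gamma_j\delta}
\label{uj}
\end{equation}
be the detuning of mode $j$ from the probe in units of its half-width. Then $\chi_j=f_j/[2\gamma_j\delta(u_j-i)]$. Hence any target $\chi_m$ in the upper half-plane, with $u_m=\mathrm{Re}\,\chi_m/\mathrm{Im}\,\chi_m$, is produced by
\begin{equation}
\omega_m^2=\delta^2-\kappa_m^2+2\kappa_m\delta u_m,\quad
g_m^2=\frac{\kappa_m\delta\,|\chi_m|^2}{n\,\omega_m\,\mathrm{Im}\,\chi_m},
\label{inv}
\end{equation}
provided that the first expression is positive. The associated static shift is
\begin{equation}
\chi_m(0)=\frac{2\kappa_m|\chi_m|^2}{\delta\,\mathrm{Im}\,\chi_m+2\kappa_m\mathrm{Re}\,\chi_m}.
\label{static}
\end{equation}
Unless stated otherwise, we hold $\Delta$ and $n$ fixed. This corresponds to a control field of constant power that is locked to the shifted cavity line, $\Delta_a=\Delta+\chi(0)$.

\subsection{Linear Stability Analysis}
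Stability was decided numerically in Ref.~\cite{LiuLin}. For $\Delta>0$ it reduces to one inequality. \emph{The steady state is asymptotically stable if and only if}
\begin{equation}
2\Delta\,\chi(0)<\kappa_a^2+\Delta^2.
\label{stab}
\end{equation}
This extends the familiar single-oscillator condition \cite{Vitali}, and the proof is the Kelvin--Tait--Chetaev argument \cite{Merkin}.

Without the probe, Eq.~\eqref{lin} gives
\begin{equation}
\ddot X+2\kappa_a\dot X+(\kappa_a^2+\Delta^2)X=2\Delta\textstyle\sum_jy_j .
\end{equation}
In the variables $q_0=X/\sqrt{2\Delta}$ and $q_j=y_j/\sqrt{f_j}$, the system reads $\ddot{\bm q}+C\dot{\bm q}+K\bm q=0$. The matrix $C$ is diagonal and positive. The matrix $K$ is symmetric, with $K_{00}=\kappa_a^2+\Delta^2$, $K_{jj}=\nu_j^2$, $K_{0j}=-\sqrt{2\Delta f_j}$, and no other off-diagonal entries. By the Schur complement, $K$ is positive definite exactly when Eq.~\eqref{stab} holds. In that case an eigenvalue $\lambda$ with unit mode vector $\bm q$ solves $\lambda^2+(\bm q^\dagger C\bm q)\lambda+\bm q^\dagger K\bm q=0$. Both coefficients are positive, so $\mathrm{Re}\,\lambda<0$.

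If Eq.~\eqref{stab} fails, the characteristic function $(\lambda+\kappa_a)^2+\Delta^2-2\Delta\chi(i\lambda)$ is nonpositive at $\lambda=0$ and tends to $+\infty$ with $\lambda$. It therefore has a root $\lambda\ge0$.

\section{Analytical Results}
The statements in this section hold for general parameters. For illustration we use the device of Ref.~\cite{LiuLin}, with $\omega_\phi/2\pi=0.5$~MHz, $\kappa_a=0.3\,\omega_\phi$, $\kappa_\phi/2\pi=\kappa_m/2\pi=350$~Hz, $g_\phi/2\pi=0.247$~Hz and a wavelength of $1064$~nm. Thus $1/\gamma_\phi=0.909$~ms and $1/\kappa_m=0.455$~ms. All numbers below are obtained by substitution in closed formulas.

We first consider the system without magnons. \emph{If $\gamma_\phi<\kappa_a$, the rotation alone gives only slow light at unit transmission. For $r>1$, any advance is smaller than the background of Eq.~\eqref{bg}.} With one mode, $p_\phi=1$ and $\Psi_\phi=\psi$. At $r=1$ we have $\psi=0$, $\mathcal A=|s|^2$ and $(1-t_p)^2/t_p=-|1-t_p|^2$. Equations~\eqref{tau} and \eqref{taub} then give
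\begin{equation}
\tau_g\ge\frac{|s|^2}{2}\Big(\frac1{\gamma_\phi}-\frac1{\kappa_a}\Big)>0 .
\end{equation}
For $r>1$, the conditions $\mathcal A>0$ and $\rho<1$ imply $|\zeta-1|^2>r^2-1$, that is, $\mathrm{Re}\,\zeta<1$. Hence
\begin{equation}
\mathrm{Re}(2-\zeta-\zeta^{-1})=2-(1+r^{-2})\,\mathrm{Re}\,\zeta>0 .
\end{equation}
So $\cos\psi>0$ and $\tau_g>\tau_b$. This extends the slow-light observation of Ref.~\cite{Yan2} to every red detuning and control power.

With the magnon present, the delay can reverse in two ways. It is continuous wherever $t_p\ne0$, so an abrupt reversal through a divergence requires $t_p=0$. This is the mechanism of Refs.~\cite{Antilaser,Wang2026}. By Eq.~\eqref{normal} it occurs at
\begin{equation}
\chi=\chi_0\equiv\frac{d}{u_*-i(1+1/\rho)} .
\label{zero}
\end{equation}
Inserting $\chi_m=\chi_0-\chi_\phi$ in Eq.~\eqref{inv} gives the boundary of abrupt conversion in the $(\omega_m,g_m)$ plane exactly, as a curve parametrized by $\delta$. On this boundary no probe light is transmitted.

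The second way keeps the transmission fixed. By Eq.~\eqref{balance}, $r=1$ holds precisely on the circle
\begin{equation}
\chi=\frac{d}{u-i},\qquad u=\cot\theta\in\mathbb R .
\label{circle}
\end{equation}
Fix $\delta$ and $n$, and with them $u_\phi$ and $h=\mathrm{Im}\,\chi_\phi$. Assume $h<d$. For $|u|<u_h\equiv\sqrt{d/h-1}$, the difference $\chi_m=\chi-\chi_\phi$ lies in the upper half-plane, and
\begin{equation}
p_\phi=\frac hd(1+u^2),\quad p_m=1-p_\phi,\quad u_m=\frac{u-p_\phi u_\phi}{p_m}.
\label{weights}
\end{equation}
Equation~\eqref{inv} then defines the magnetic path
\begin{align}
\omega_m^2(u)&=\delta^2-\kappa_m^2+2\kappa_m\delta u_m,\notag\\
g_m^2(u)&=\frac{\kappa_m\delta\,d\,p_m(1+u_m^2)}{n\,\omega_m(1+u^2)}.
\label{path}
\end{align}
Along it $|t_p|=1$ exactly and $w=\rho(u-u_*)-i$. Equation~\eqref{tau} becomes
\begin{equation}
\tau_g=\frac{\mathcal N}{2}\Big(\frac{p_\phi c_\phi}{\gamma_\phi}+\frac{p_mc_m}{\kappa_m}\Big)+\tau_b,
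\label{tau1}
\end{equation}
where
\begin{align}
\mathcal N&=|s|^2=\frac{4\rho}{1+\rho^2(u-u_*)^2},\notag\\
c_j&=\cos2(\theta_j-\theta)=1-\frac{2(u_j-u)^2}{(1+u_j^2)(1+u^2)}.
\label{Nc}
\end{align}
A mode contributes a delay when its response is in phase with the total response, and an advance when the two are in quadrature. A single mode is always in phase with itself, which is why the magnon is needed.

\emph{Fix any $\kappa_a$, $\Delta>0$, $0<h<d$ and ratio $\kappa_m/\gamma_\phi$. For sufficiently weak damping, the path \eqref{path} contains a stable segment that joins slow light to fast light at unit transmission.} To prove this, choose the probe detuning with $u_\phi=1$. Then $c_\phi=2u/(1+u^2)$ and $p_\phi c_\phi=2hu/d$. Since $p_m\to0$ as $|u|\to u_h$, we can pick $u_0<u_h$ such that
\begin{equation}
2hu_0/d>p_m(u_0)\,\gamma_\phi/\kappa_m .
\end{equation}
As $|c_m|\le1$, the bracket in Eq.~\eqref{tau1} is positive at $u_0$ and negative at $-u_0$.

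Now let $\epsilon=\kappa_m/\omega_\phi$ be small, with $h$ and $\kappa_m/\gamma_\phi$ fixed. At both ends the first term of Eq.~\eqref{tau1} is of order $1/\epsilon$, so it dominates $\tau_b$. On $|u|\le u_0$ the quantities $u_m$ and $f_j/\gamma_j$ are bounded. Hence $\omega_m=\delta+O(\epsilon)$ is real and $\chi(0)=O(\epsilon)$ satisfies Eq.~\eqref{stab}. The delay is continuous on the segment, so it passes through every intermediate value. Reversing the sweep converts fast light back into slow light.

The conclusion also holds without the lock, when $\Delta_a$, $P_c$ and $\delta$ are all fixed. In that case $n$, $h$ and $d$ are smooth functions of $\Delta$. Equation~\eqref{path} gives $\chi(0)=\epsilon\,\Phi(u,\Delta)$, where $\Phi$ and $\partial_\Delta\Phi$ are uniformly bounded for $|u|\le u_0$ and $\Delta$ near $\Delta_a$. For small $\epsilon$ the map $\Delta\mapsto\Delta_a-\epsilon\Phi(u,\Delta)$ is a contraction. Its fixed point is continuous in $u$ and equals $\Delta_a+O(\epsilon)$. Evaluating Eq.~\eqref{path} at this fixed point keeps $|t_p|=1$ exactly and changes $\gamma_\phi\tau_g$ by $O(\epsilon)$. The conversion is then driven by the magnetic parameters alone.

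\begin{table}[b]
\caption{Conversion at $|t_p|=1$ for the device of Ref.~\cite{LiuLin}, with $\Delta=0.1\,\omega_\phi$, $u_\phi=3/2$ and $h=2.7\,\omega_\phi$. Entries follow from Eqs.~\eqref{static} and \eqref{weights}--\eqref{Nc}, with $\delta\simeq\omega_\phi$ in the slowly varying factors. The background $|\tau_b|<0.005$~ms is omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$u$&$u_m$&$\omega_m/\delta$&$g_m/g_\phi$&$\Delta_a/\omega_\phi$&$\mathcal N$&$\tau_g$ (ms)\\
\hline
$0.765$&$-59$&$0.958$&$3.71$&$0.282$&$1.40$&$+0.49$\\
$2/3$&$-6.83$&$0.995$&$1.28$&$0.126$&$1.50$&$+0.41$\\
$1/3$&$-2.29$&$0.998$&$0.93$&$0.117$&$1.87$&$+0.02$\\
$0$&$-2.48$&$0.998$&$1.15$&$0.123$&$2.28$&$-0.39$\\
$-1/3$&$-4.46$&$0.997$&$1.69$&$0.141$&$2.63$&$-0.80$\\
$-2/3$&$-20.2$&$0.986$&$3.76$&$0.282$&$2.77$&$-1.15$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} shows that the damping rates of Ref.~\cite{LiuLin} are already weak enough. We take $\Delta=0.1\,\omega_\phi$, which gives $\rho=9/13$, $d=13\omega_\phi/3$ and $u_*=-2/3$. We also take $u_\phi=3/2$, which places the probe about $260$~Hz below the rotational resonance, and $h=2.7\,\omega_\phi$, which corresponds to $P_c\simeq2.5$~mW. The last row is easy to check directly. In units of $\omega_\phi$ it has $\chi_\phi=4.05+2.7i$, $\chi_m=-6.05+0.3i$ and $D=-0.5-1.2i$, so that Eq.~\eqref{tp} gives $t_p=-0.8+0.6i$.

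The first row is chosen to have the same static shift as the last, $\chi(0)=0.182\,\omega_\phi$. The two end points therefore share the same laser settings, while the intermediate rows use the lock. Changing $\omega_m$ by about $3\%$ and $g_m$ by about $1.5\%$ switches the delay from $+0.49$~ms to $-1.15$~ms.

The whole segment is physical and stable. On it $p_m>0.012$, so $|u_m|<200$ and $\omega_m$ is real. By Eq.~\eqref{static}, an upper bound on $\chi(0)$ defines a disk in the $\chi$ plane, and a disk meets the circle \eqref{circle} in an arc. For the bound set by the two end rows, this arc contains $u=0$, so it is the tabulated segment. Thus $\chi(0)$ never exceeds its value at the ends, which is well below the threshold $0.5\,\omega_\phi$ of Eq.~\eqref{stab}.

We next determine the maximum and minimum group delays. Let $\gamma=\min_j\gamma_j$. Equations~\eqref{tau} and \eqref{Ar} show that \emph{for any number of modes, with any frequencies and couplings,}
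\begin{equation}
|\tau_g-\tau_b|\le\frac{\mathcal A_r}{2\gamma r}=\tau_{\max}(r).
\label{bound}
\end{equation}
This is the precise form of Eq.~\eqref{taumax}. For $\rho\to0$ it reduces to $(1-r^2)/2\gamma r$, a relation of the kind known for passive networks \cite{Kishi,Das}, which vanishes at $r=1$. The Stokes sideband leaves the finite value $\tau_{\max}(1)=2\rho/\gamma$.

The function $\tau_{\max}(r)$ is decreasing. At the working points for which Ref.~\cite{LiuLin} quotes delays ($\Delta_a/\omega_\phi=0.7$ or $0.9$, $\delta/\omega_\phi\simeq1.15$--$1.2$), one has $\rho<0.1$. Equations~\eqref{bg} and \eqref{bound} then give $|\tau_g|<0.19$~ms whenever $r\ge1$. The advances of $0.24$--$0.44$~ms and the delay of $1.15$~ms quoted there can therefore occur in this model only with attenuation. For Table~\ref{tab}, $\tau_{\max}(1)=1.26$~ms. Its last row reaches $91\%$ of this limit and is $2.6$ times the largest quoted advance.

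\emph{For $\kappa_m\ge\gamma_\phi$, one magnon mode fills the whole range allowed by Eq.~\eqref{bound} in the limit of weak damping.} More precisely, fix $\kappa_a$, $\omega_\phi$, $\Delta>0$, $0<r<r_{\max}$ and $-1<c<1$, with $r_{\max}$ evaluated at $\delta=\omega_\phi$. We construct stable systems with $|t_p|=r$ exactly and $\tau_g/\tau_{\max}(r)\to c$ as $\kappa_m\to0$.

By Eq.~\eqref{normal}, the target
\begin{equation}
\chi_r=\frac{d}{u_*-i\mathcal A_r/[\rho(1+r)^2]}
\label{chir}
\end{equation}
gives $\zeta=-r$, and hence $\mathcal A=\mathcal A_r$ and $\psi=0$. It lies in the upper half-plane because $\mathcal A_r>0$. Let $\theta$ be its phase at $\delta=\omega_\phi$. The equation $\cos2(\theta_\phi-\theta)=c$ has two solutions modulo $\pi$, so at least one lies in $(0,\pi)$. Choose $\delta=\omega_\phi+O(\gamma_\phi)$ from Eq.~\eqref{uj} to realize this $\theta_\phi$.

Next put $p_m=\sqrt\epsilon$ and choose $n$ so that $\mathrm{Im}\,\chi_\phi=(1-p_m)\,\mathrm{Im}\,\chi_r$. Then $\chi_m=\chi_r-\chi_\phi$ is bounded and has imaginary part $p_m\mathrm{Im}\,\chi_r$. Equation~\eqref{inv} gives $\omega_m=\delta+O(\sqrt\epsilon)$ and $f_m=O(\sqrt\epsilon)$, while $f_\phi=O(\epsilon)$. Thus $\chi(0)\to0$, and the system is stable for small $\epsilon$. Finally, Eq.~\eqref{tau} yields
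\begin{equation}
\frac{\tau_g}{\tau_{\max}(r)}=(1-p_m)\,c+p_m\frac{\gamma_\phi}{\kappa_m}\cos\Psi_m+O(\epsilon)\to c .
\label{sharp}
\end{equation}
This completes the proof. Additional oscillators with $\gamma_j\ge\gamma_\phi$ therefore cannot improve on one magnon mode in this limit. At the optimum the rotation supplies the dispersion, and the magnon supplies an almost real shift of $\chi$.

The line shape at the largest advance with $r=1$ is simple. For $u_*\neq0$, the choice $c=-1$ corresponds to $u_\phi=-1/u_*$. Displace the probe by $\gamma_\phi\xi$. In the limit above, $\chi_m=d/u_*$ is constant and $\chi_\phi=(d/u_*^2)/(u_\phi-\xi-i)$, so that $d/\chi=u_*+1/(\xi+i)$. Equation~\eqref{normal} gives
\begin{equation}
\frac{t_p(\xi)}{t_p(0)}=\frac{1-i(1+\rho)\xi}{1-i(1-\rho)\xi}.
\label{line}
\end{equation}
The transmission is stationary at the carrier and nowhere smaller than one. The delay is negative for $|\xi|<(1-\rho^2)^{-1/2}$, a band about $0.5$~kHz wide for $\rho=9/13$. The advance thus arises from a dip in a gain background, as in other fast-light media \cite{WKD,Macke}, and the product of advance and bandwidth is of order one in our example.

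Fast light at unit transmission also survives intrinsic optical loss. Suppose only a fraction $\eta$ of $\kappa_a$ is due to the input coupler. The transmission is then $1-\eta+\eta t_p$. The point $\chi=i\beta$ of the circle \eqref{circle} has $A^-=0$ and $t_p=1$, so it is perfectly transparent for every $\eta$. There $D=\beta^2$ and $\mathcal N=4\kappa_a^2/|\beta|^2$, and the delay is multiplied by $\eta$. Repeating the construction that led to Eq.~\eqref{sharp} with the target $i\beta$ approaches every delay in the interval
\begin{equation}
|\tau_g|<\frac{2\eta\kappa_a^2}{|\beta|^2\gamma_\phi}.
\label{perfect}
\end{equation}
For $\eta=1/2$ and $\Delta=\omega_\phi$, the upper end is Yan's maximal delay \cite{Yan2}. The negative half gives fast light at a perfect OMIT window without the active cavity of Ref.~\cite{Yan3}.

Unit transmission does not mean noiseless transmission, as expected for fast light on general grounds \cite{Aharonov}. Inverting Eq.~\eqref{sys} shows that the conjugate of the input at the Stokes frequency reaches the probe output with an amplitude of modulus $|s|$. Vacuum fluctuations therefore add $\mathcal N$ photons per mode, and thermal baths add more. At $r=1$, Eq.~\eqref{tau} gives
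\begin{equation}
\mathcal N\ge2\gamma\,|\tau_g-\tau_b| .
\end{equation}
The construction at $c\to\pm1$ saturates this inequality.

\section{Conclusions}
We have shown that the optomagnonic LG rotational cavity can convert slow light into fast light at exactly unit transmission, which the rotation alone cannot do. The conversion follows an explicit path in the magnetic parameters, and its stability is decided by one inequality. We have also found the full range of group delays available at each transmission in the limit of weak damping. One magnon mode suffices to reach the ends of this range.

These results concern the linear response of Eq.~\eqref{H} with a single red-detuned control field. Active cavities and additional drives lie outside the bound. The example inherits the sub-megahertz, narrow-linewidth magnon mode of Ref.~\cite{LiuLin}. The exact formulas remain valid for the gigahertz modes of actual yttrium iron garnet spheres, but a comparable $\chi_m\simeq2ng_m^2/\omega_m$ would then require a much larger $ng_m^2$. Since only Eq.~\eqref{lin} enters the analysis, a second mechanical mode with tunable frequency and coupling could take the place of the magnon in a first test.

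\end{document}
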